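\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{propo}{Proposition}
\newtheorem{theor}{Theorem}
\newtheorem{defin}{Definition}
\newtheorem{remar}{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand*\dd{\mathop{}\!\mathrm{d}}

\title{Collapse of inelastic particles on the line\\ below the Bernu--Mazighi threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $N_c(r)$ be the least number of identical particles on the line that can perform an inelastic collapse with restitution coefficient $r=1-2\eps$. The construction of Bernu and Mazighi suggests that $\eps N_c(r)\to\pi$ as $r\to1$, and Benedetto and Caglioti proved that all the limit points of $\eps N_c(r)$ lie between $\log2$ and $\pi$. We show that $\pi$ is not the threshold, and we improve both bounds: all the limit points lie between $2$ and $\sqrt3+\log(2+\sqrt3)\simeq3.049$. The lower bound comes from a functional that is monotone for every order of collisions. The upper bound comes from a new family of exactly solvable collapses, in which some of the particles travel back and forth through a dense core formed by the others.
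\end{abstract}

\tableofcontents

\section{Introduction}

This article deals with $N$ identical point particles moving freely on the real line. When two neighbours meet, their velocities $v>v_*$ are replaced by
\begin{align}
\label{law}
v'=v-\frac{1+r}{2}(v-v_*),\qquad v_*'=v_*+\frac{1+r}{2}(v-v_*),
\end{align}
where $r\in\,]0,1[$ is the restitution coefficient. Such a system may perform infinitely many collisions in finite time, which is called an \emph{inelastic collapse}. We write $N_c(r)$ for the least number of particles for which this can happen, and we set $\eps=(1-r)/2$.

The behaviour of $N_c(r)$ as $r\to1$ matters for the kinetic theory of granular media. The kinetic equation of \cite{MY93} and \cite{BCP} arises in the limit $N\to\infty$, $\eps\to0$ with $\eps N$ fixed. The asymptotic value of $\eps N_c(r)$ is then the largest value of this parameter up to which no trajectory of the particle system collapses. The line is also relevant to higher dimensions, where the collapsing particles are observed to form nearly straight chains \cite{MY94}.

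\medskip
For three particles, the critical restitution coefficient is $7-4\sqrt3$ (see \cite{MY92} and \cite{CGM}). For larger systems, the basic example goes back to Bernu and Mazighi \cite{BM}. They considered particles next to a wall, which amounts to a symmetric system on the line, and waves of collisions that cross the system one after the other. This order of collisions leads to the critical value
\begin{align}
\label{BM}
r_N=\frac{1-\sin(\pi/N)}{1+\sin(\pi/N)},\qquad\text{that is,}\qquad \eps N\simeq\pi\quad\text{for large }N.
\end{align}
Benedetto and Caglioti \cite{BC} constructed collapsing trajectories for $\eps N\gtrsim\pi$, and proved that there are none for $\eps N\lesssim\log2$. Chazelle, Karntikoon and Zheng \cite{CKZ} reached the constant $\pi$ again, by a geometric construction based on spiral tilings.

The value \eqref{BM} is exact for $N=3$. It is not exact for $N=4$, since Cipra, Dini, Kennedy and Kolan \cite{CDKK} found a collapse up to $r\simeq0.1917$, whereas $r_4\simeq0.1716$. The recent works \cite{DH} and \cite{CD} study four particles in depth and review what is known for more. As far as we know, the bounds
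\begin{align}
\label{known}
\log2\le\liminf_{r\to1}\eps N_c(r)\le\limsup_{r\to1}\eps N_c(r)\le\pi
\end{align}
have not been improved since \cite{BC}. In particular, it has remained open whether the law \eqref{BM} is asymptotically exact, that is, whether $\eps N_c(r)\to\pi$.

\medskip
Our approach has a parallel in the work of Dolmaire and Vel\'azquez \cite{DV} on three spheres in dimension $d\ge2$, which builds on \cite{ZK}. The threshold problem is recalled in the introduction of \cite{DV}, but is not studied there. In that article, the collapse is reduced to a recursion on the normal components of the relative velocities. The ratio of these components follows a homography with two fixed points. One of them is the rate of decay of the velocities, and the other is the rate of decay of the distances. A similar mechanism holds on the line for an arbitrary number of particles and an arbitrary order of collisions. Every collapse provides one positive solution of a linear recursion. Conversely, two positive solutions whose quotient is suitably ordered provide a collapse.

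\medskip
We answer the question in the negative, and we replace \eqref{known} with
\begin{align}
\label{main}
2\le\liminf_{r\to1}\eps N_c(r)\le\limsup_{r\to1}\eps N_c(r)\le\sqrt3+\log(2+\sqrt3)=3.0490\ldots<\pi.
\end{align}
More precisely:
\begin{itemize}
\item whatever the order of the collisions, a collapse requires at least $2/\eps-\mathcal O(1)$ particles (Theorem \ref{thmlower});
\item there is an explicit periodic order of collisions that is realized by a collapse of $(3.0490\ldots+o(1))/\eps$ particles (Theorem \ref{thmupper}).
\end{itemize}
The smallest member of our family of collision orders is the four-particle example of \cite{CDKK}. The failure of \eqref{BM} for $N=4$ therefore persists, at leading order, as $N\to\infty$. We do not determine the exact constant.

\medskip
Section 2 describes the model and the linear recursion. Section 3 contains the lower bound. In Section 4 we introduce the new order of collisions, solve its recursion, and check that the collisions do take place in the prescribed order. Some elementary inequalities are postponed to the appendix.

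\section{Obtaining the recursion on the impact speeds}

\subsection{The model}

Throughout the article we use the constants
\begin{align*}
\eps=\frac{1-r}{2},\qquad\alpha=\frac{1+r}{2}=1-\eps,\qquad\gamma=\frac r\alpha,\qquad\text{so that}\quad r=\alpha^2-\eps^2.
\end{align*}
The positions of the particles are $x_1\le\dots\le x_N$ and their velocities are $v_1,\dots,v_N$. We set $n=N-1$. For $1\le k\le n$, the $k$-th gap is $d_k=x_{k+1}-x_k$.

\begin{defin}[Trajectories and inelastic collapse]
A \emph{trajectory} on $[t_0,t^*[$ is a continuous motion with finitely many contacts on each compact subinterval, such that two adjacent gaps never vanish together. The velocity of a particle changes only at its contacts. When $d_k$ vanishes, the \emph{impact speed} $\eta=v_k-v_{k+1}$ is positive just before the contact, and the two velocities change according to \eqref{law}. This is a \emph{collision of type $k$}.

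A trajectory is an \emph{inelastic collapse} if $t^*<\infty$ and it has infinitely many collisions.
\end{defin}

\noindent
As usual on the line, disjoint pairs may collide simultaneously. We number the collisions chronologically, breaking such ties arbitrarily. The type and the impact speed of the $j$-th collision are denoted by $k_j$ and $\eta_j$.

\subsection{From the dynamics of the particles to a linear recursion, and back}

Let $L$ be the $n\times n$ matrix with $L_{k,k}=2$, $L_{k,k\pm1}=-1$, and all other entries equal to zero. By \eqref{law}, the $j$-th collision decreases $v_k-v_{k+1}$ by $\alpha L_{k,k_j}\eta_j$.

\begin{propo}[Impact speeds of a collapse]
\label{propnec}
Consider a collapse in which every type occurs infinitely often. Then $\sum_j\eta_j<\infty$, and
\begin{align}
\label{tail}
\eta_i=\alpha\sum_{j\ge i}L_{k_i,k_j}\,\eta_j\qquad\text{for every }i.
\end{align}
\end{propo}

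\begin{proof}
The momentum $v_1+\dots+v_k$ changes only at the collisions of type $k$, where it decreases by $\alpha\eta_j$. It is bounded, because the kinetic energy does not increase. Hence $(\eta_j)_j$ is summable and all the velocities converge. Just before each collision of type $k$, the difference $v_k-v_{k+1}$ equals the impact speed, so its limit is $0$. Summing its variations from the $i$-th collision onwards, with $k=k_i$, gives \eqref{tail}.
\end{proof}

\noindent
To construct collapses, a local form of \eqref{tail} is more convenient.

\begin{defin}[Admissible sequences]
Let $(k_j)_{j\ge1}$ be a word in the letters $1,\dots,n$, each of which occurs infinitely often. A positive summable sequence $(\eta_j)_j$ is \emph{admissible} for this word if, for any two consecutive occurrences $i<i'$ of a letter $k$,
\begin{align}
\label{local}
\eta_{i'}+r\,\eta_i=\alpha\sum_{\substack{i<j<i'\\ |k_j-k|=1}}\eta_j.
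\end{align}
\end{defin}

\noindent
An admissible sequence satisfies \eqref{tail}. To see this, sum \eqref{local} over all the pairs of consecutive occurrences of $k_i$ from $i$ onwards, and use $1+r=2\alpha$.

\begin{propo}[Collapse generated by two admissible sequences]
\label{propsuf}
Let $(\eta_j)_j$ and $(\widetilde\eta_j)_j$ be admissible for the same word, and set $\tau_j=\widetilde\eta_j/\eta_j$. Assume that $\tau_j\to0$, and that
\begin{align}
\label{order}
\tau_i>\tau_j\qquad\text{whenever } i<j\text{ and }|k_i-k_j|\le1.
\end{align}
Then $n+1$ particles can perform an inelastic collapse.
\end{propo}

\begin{proof}
Let $t_j=-\tau_j$. For $t<0$ we define
\begin{align*}
Y_k(t)=\alpha\sum_{j:\,k_j=k}\eta_j\,(t_j-t)_+,\qquad Y_0=Y_{n+1}=0,\qquad x_k=Y_{k-1}-Y_k.
\end{align*}
These functions are continuous and piecewise affine, and the times $t_j$ accumulate only at $0$. If $k_j=k$, the $j$-th term makes $v_k$ jump by $-\alpha\eta_j$ and $v_{k+1}$ jump by $\alpha\eta_j$ at time $t_j$. The gaps are
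\begin{align*}
d_k(t)=\alpha\sum_jL_{k,k_j}\,\eta_j\,(t_j-t)_+.
\end{align*}
Fix $i$ and let $k=k_i$. By \eqref{order}, among the indices such that $L_{k,k_j}\neq0$, the condition $t_j\ge t_i$ is equivalent to $j\ge i$. Applying \eqref{tail} to both sequences, we find
\begin{align*}
d_k'(t_i^-)=-\eta_i,\qquad d_k(t_i)=\alpha\sum_{j\ge i}L_{k,k_j}(\tau_i\eta_j-\widetilde\eta_j)=\tau_i\eta_i-\widetilde\eta_i=0.
\end{align*}
The particles $k$ and $k+1$ therefore meet at time $t_i$ with impact speed $\eta_i$, and the jumps of their velocities are those of \eqref{law}.

Between two consecutive collisions of type $k$, the function $d_k$ is concave, starts with the slope $r\eta_i>0$, and vanishes at both ends. It is thus positive in between. By \eqref{order}, collisions of adjacent types are never simultaneous. Choosing $t_0<0$ after the first collision of every type, we obtain a collapse on $[t_0,0[$.
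\end{proof}

\begin{remar}
For the word $1212\cdots$, the recursion is $\eta_{j+2}+r\eta_j=\alpha\eta_{j+1}$. Its characteristic roots are the fixed points of the homography $\varphi\mapsto r/(\alpha-\varphi)$ used in \cite{DV}, for three aligned spheres.

The order of Bernu and Mazighi is the repetition of $1,2,\dots,n$. One solves \eqref{local} by giving the speed $\mu^{2m+k}\sin(k\pi/N)$ to the letter $k$ of the $m$-th period, where $\mu^2+r=2\alpha\mu\cos(\pi/N)$. This equation has two distinct real roots exactly when $r<r_N$.
\end{remar}

\section{General properties of the collapse: the lower bound}

No assumption is made in this section on the order of the collisions. We suppose that $r>1/3$, so that $\eps<r$, and we set
\begin{align}
\label{kappaM}
\kappa=\log\frac1\gamma,\qquad M=\max\left\{-\log\Big(1-\frac{\eps^2}{r^2}\Big),\ \frac{(\log r)^2}{4r}\right\}.
\end{align}
As $r\to1$, we have $\kappa=\eps+\mathcal O(\eps^2)$ and $M=\eps^2+\mathcal O(\eps^3)$.

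\subsection{An inequality for a single collision}

Let $H$ be Huber's function \cite{Hu}: $H(\xi)=\xi^2/2$ for $|\xi|\le\kappa$, and $H(\xi)=\kappa|\xi|-\kappa^2/2$ otherwise. It is even and of class $C^1$, and $H''$ is the indicator function of $[-\kappa,\kappa]$.

\begin{lemma}
\label{lemH}
Let $J_-,J,J_+$ be positive numbers, and assume that $J'=\alpha(J_-+J_+)-rJ$ satisfies $0<J'<J$. Then
\begin{align*}
H\Big(\log\frac J{J_-}\Big)+H\Big(\log\frac{J_+}J\Big)-H\Big(\log\frac{J'}{J_-}\Big)-H\Big(\log\frac{J_+}{J'}\Big)\le M\log\frac J{J'}.\end{align*}
\end{lemma}

\begin{proof}
By symmetry we may assume that $J_+\ge J_-$. Let
\begin{align*}
\xi=\log\frac{J_+}J,\qquad\Delta=\log\frac J{J'}>0,\qquad u=\log\frac{JJ'}{J_-J_+}.
\end{align*}
The four arguments of $H$ are, in order, $\xi+u+\Delta$, $\xi$, $\xi+u$ and $\xi+\Delta$. The left-hand side is therefore
\begin{align*}
\mathcal L=\int_0^u\!\!\int_0^\Delta H''(\xi+s+s')\dd s\dd s'.
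\end{align*}
If $u\le0$ or $\xi\ge\kappa$, then $\mathcal L\le0$. We assume from now on that $u>0$ and $\xi<\kappa$. Note that $\mathcal L\le u\Delta$, and that the definition of $J'$ reads
\begin{align}
\label{rel}
\frac{J_-}{J'}=e^{-\xi-u}=\frac1\alpha-e^\Delta(e^\xi-\gamma).
\end{align}

Suppose first that $\xi\le-\kappa$, that is, $e^\xi\le\gamma$. By \eqref{rel}, $e^{\xi+\Delta}=J_+/J'\ge J_-/J'\ge1/\alpha$. Hence
\begin{align*}
e^{-u}=\frac{e^\xi}\alpha+e^{\xi+\Delta}(\gamma-e^\xi)\ge\frac\gamma\alpha=1-\frac{\eps^2}{\alpha^2}\ge1-\frac{\eps^2}{r^2}.
\end{align*}
So $u\le M$, and $\mathcal L\le M\Delta$.

Suppose now that $|\xi|<\kappa$, and let $\Delta_0=\kappa-\xi$. For $0\le s\le\Delta$, define $U(s)$ by
\begin{align*}
e^{-\xi-U(s)}=\frac1\alpha-e^s(e^\xi-\gamma).
\end{align*}
The function $U$ is increasing, with $U(\Delta)=u$ and $U'=e^{\xi+U}/\alpha-1$. Since $1/\alpha+\gamma=2$, we have $e^{-U(0)}=e^\xi(2-e^\xi)\le1$, so $U\ge0$. If $s\le\Delta_0$, then $e^{\xi+s}\le1/\gamma$, and
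\begin{align*}
e^{-U(s)}\ge\frac{e^\xi}\alpha-\frac{e^\xi-\gamma}\gamma=1-\frac{\eps^2e^\xi}{r\alpha}\ge1-\frac{\eps^2}{r^2}.
\end{align*}
Thus $U(s)\le M$ for $s\le\Delta_0$, which settles the case $\Delta\le\Delta_0$. If $\Delta>\Delta_0$, we write
\begin{align*}
\mathcal L\le\int_0^u(\Delta_0-s')_+\dd s'\le\Delta_0\,U(\Delta_0)+\int_{\Delta_0}^\Delta\big(\Delta_0-U(s)\big)_+U'(s)\dd s.
\end{align*}
With $y=\xi+U(s)-\log\alpha>0$, the last integrand equals $(|\log r|-y)_+(e^y-1)$. For $y\le|\log r|$ we have $e^y-1\le y/r$, so this integrand is at most $(\log r)^2/(4r)\le M$. We conclude that $\mathcal L\le M\Delta_0+M(\Delta-\Delta_0)=M\Delta$.
\end{proof}

\subsection{The number of particles required for a collapse}

\begin{theor}[Lower bound]
\label{thmlower}
For every $r\in\,]1/3,1[$ we have $N_c(r)\ge1+2\kappa/M$, where $\kappa$ and $M$ are given by \eqref{kappaM}. In particular,
\begin{align*}
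N_c(r)\ge\frac2\eps-\mathcal O(1)\qquad\text{as }r\to1.
\end{align*}
\end{theor}

\begin{proof}
Consider a collapse of $N=N_c(r)$ particles. Every type occurs infinitely often. Otherwise the system would eventually split into two independent smaller systems, one of which collapses.

Let $J_k^i=\alpha\sum_{j\ge i,\,k_j=k}\eta_j$ be the momentum that remains to be transmitted through the $k$-th gap, and let $J_0^i=J_{n+1}^i=0$. By Proposition \ref{propnec}, for $1\le k\le n$ the numbers $J^i_k$ are finite and positive, and they tend to $0$ as $i\to\infty$. From $i$ to $i+1$ only the entry $k=k_i$ changes. It decreases by $\alpha\eta_i$, and \eqref{tail} gives $\eta_i=2J_k^i-J_{k-1}^i-J_{k+1}^i$. Therefore
\begin{align*}
J_k^{i+1}=\alpha\big(J_{k-1}^i+J_{k+1}^i\big)-rJ_k^i.
\end{align*}
Since $2\alpha-r=1$, this relation is preserved if we add a constant $c>0$ to all the entries, including those of index $0$ and $n+1$. By Lemma \ref{lemH}, the quantity
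\begin{align*}
\mathcal F_c(i)=\sum_{k=0}^nH\Big(\log\frac{J_{k+1}^i+c}{J_k^i+c}\Big)-M\sum_{k=1}^n\log\frac{J_k^i+c}c
\end{align*}
is a non-decreasing function of $i$. It tends to $0$ as $i\to\infty$, so $\mathcal F_c(1)\le0$ for every $c>0$.

Now let $c\to0$. The terms $k=0$ and $k=n$ of the first sum are each equal to $\kappa\log(1/c)+\mathcal O(1)$, and its other terms remain bounded. Hence
\begin{align*}
\mathcal F_c(1)=(2\kappa-nM)\log(1/c)+\mathcal O(1),
\end{align*}
which forces $nM\ge2\kappa$.
\end{proof}

\section{Sequence of collisions involving a core and two wings: the upper bound}

\subsection{Order of the collisions}

\begin{defin}[The collision order with a core]
\label{defword}
Let $p,q\ge1$ be integers, and let $N=2p+q+1$, so that $n=2p+q$. We write $[k,l]$ for the word $k,k+1,\dots,l$, and we set
\begin{align*}
\mathfrak w=[p+1,n]\ [p+1,p+q-1]\ [p+1,p+q-2]\cdots[p+1,p+1].
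\end{align*}
Let $\overline{\mathfrak w}$ be obtained from $\mathfrak w$ by replacing each letter $k$ with $n+1-k$. We consider the infinite word $\mathfrak w\,\overline{\mathfrak w}\,\mathfrak w\,\overline{\mathfrak w}\cdots$, whose successive factors are called the \emph{blocks} $m=0,1,2,\dots$
\end{defin}

\noindent
To picture this order, exchange the names of the two particles at each collision, so that they appear to pass through each other. During the block $\mathfrak w$, one particle crosses a \emph{core} of $q$ particles from left to right, and then a \emph{wing} of $p$ particles. In its wake, the particles of the core reverse their order. Another particle then does the same from right to left. For $p=q=1$ the period is $2,3,2,1$, which is the four-particle order of \cite{CDKK} mentioned in the introduction.

We label the collisions of $\mathfrak w$ as follows.
\begin{itemize}
\item The \emph{core collisions} are labelled $(a,b)$, with $0\le a<b\le q$. The collision $(a,b)$ has type $p+b-a$ and belongs to the $(a+1)$-th bracket.
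\item The \emph{wing collisions} are labelled $j=p,p-1,\dots,1$. The collision $j$ has type $n+1-j$. They form the end of the first bracket, right after $(0,q)$.
\end{itemize}
The collisions of $\overline{\mathfrak w}$ receive the labels of their mirror images. We look for admissible sequences whose values in the block $m$ are $\mu^mD_{a,b}$ in the core and $\mu^mR_j$ in the wing, for some $\mu\in\,]0,1[$.

\begin{propo}[Equations for the self-similar impact speeds]
With the conventions $D_{a,a}=0$ and $R_0=0$, the recursion \eqref{local} is equivalent to
\begin{align}
D_{a,b}+rD_{a-1,b-1}&=\alpha(D_{a-1,b}+D_{a,b-1}),&&1\le a<b\le q,\label{E1}\\
\mu D_{0,b}+rD_{b-1,q}&=\alpha\big(\mu D_{0,b-1}+D_{b,q}+R_p\mathbf 1_{b=1}\big),&&1\le b\le q,\label{E2}\\
(\mu^2+r)R_j&=\alpha(R_{j-1}+\mu^2R_{j+1}),&&1\le j\le p,\label{E3}
\end{align}
where the auxiliary number $R_{p+1}$ is given by
\begin{align}
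\label{E4}
R_{p+1}=D_{0,q}+\frac1\mu\sum_{a=0}^{q-1}D_{a,a+1}.
\end{align}
\end{propo}

\begin{proof}
For each collision, we identify the previous collision of the same type, and the collisions of adjacent types that lie in between. A label $(a,a)$ or $j=0$ means that there is no such collision.

For $(a,b)$ with $a\ge1$, the previous collision is $(a-1,b-1)$. In between lie $(a-1,b)$ and $(a,b-1)$.

For $(0,b)$ in the block $m$, the mirror image of the type $p+b$ is $p+q+1-b$. The previous collision is therefore $(b-1,q)$ in the block $m-1$. In between lie $(b,q)$ in the block $m-1$ and $(0,b-1)$ in the block $m$. If $b=1$, there is also the wing collision $p$ of the block $m-1$.

For the wing collision $j$ of the block $m$, the previous collision is the wing collision $j$ of the block $m-2$. In between lies the wing collision $j-1$ of the block $m-2$. If $j<p$, there is also the wing collision $j+1$ of the block $m$. If $j=p$, there are instead all the collisions $(a,a+1)$ of the block $m-1$, and $(0,q)$ in the block $m$.
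\end{proof}

\subsection{Explicit resolution in the core and in the wings}

We now fix the parameters. Let
\begin{align*}
\delta=\log(2+\sqrt3)=1.31695\ldots,\qquad\rho=e^{-\delta}=2-\sqrt3.
\end{align*}
For $\ell\in\,]0,1[$ and $h\in[1,3]$, we take
\begin{align}
\label{param}
q=\lfloor\delta/\eps\rfloor,\qquad p=\lfloor\ell/\eps\rfloor,\qquad\mu=e^{-\eps h}.
\end{align}
In the rest of this section $\eps$ is small. All the limits are taken as $\eps\to0$ with $\ell$ fixed, and they are uniform in $h$.

For a complex number $z$, let
\begin{align*}
\nu(z)=\alpha+\eps z,\qquad\sigma(z)=\mu+\nu(z)^{q+1},\qquad\sigma_0=\mu+\gamma^{q+1}.
\end{align*}
On the closed unit disc, $\nu$ does not vanish and $|\arg\nu|\le\arcsin(\eps/\alpha)$. Since $\delta<\pi/2$, for $\eps$ small we have
\begin{align}
\label{arg}
(q+1)|\arg\nu|<\pi/2,\qquad\text{and hence}\qquad\operatorname{Re}\sigma>\mu.
\end{align}
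We denote by $\langle\cdot\rangle$ the mean value over the unit circle, on which $\overline\nu=\nu(1/z)$ and $\overline\sigma=\sigma(1/z)$. For $0\le a,b\le q$, we define
\begin{align}
\label{defI}
I_{a,b}=\left\langle\frac{(z-z^{-1})\,\nu^{a-1}\,\overline\nu^{\,b-1}}{|\sigma|^2}\right\rangle
=\frac2\pi\int_0^\pi\frac{|\nu|^{a+b-2}\sin\big((b-a)\arg\nu\big)}{|\sigma|^2}\sin\theta\dd\theta,
\end{align}
where $z=e^{i\theta}$. We have $I_{b,a}=-I_{a,b}$, and \eqref{arg} shows that $I_{a,b}>0$ for $a<b$.

\begin{propo}[Impact speeds in the core]
\label{propcore}
The positive numbers
\begin{align}
\label{defD}
D_{a,b}=\mu\alpha\eps\,I_{a,b}+\frac{\gamma^b}{\sigma_0}\mathbf 1_{a=0},\qquad0\le a<b\le q,
\end{align}
solve \eqref{E1} and \eqref{E2} with $R_p=1$.
\end{propo}

\begin{proof}
The family $I$ solves \eqref{E1} because $\nu\overline\nu+r=\alpha(\nu+\overline\nu)$. The second term of \eqref{defD} solves it because $r=\alpha\gamma$.

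Equation \eqref{E2} with $R_p=1$ reads $\mathcal E_b(D)=\alpha\mathbf 1_{b=1}$, where
\begin{align*}
\mathcal E_b(D)=\mu(D_{0,b}-\alpha D_{0,b-1})+rD_{b-1,q}-\alpha D_{b,q}.
\end{align*}
By antisymmetry, $rI_{b-1,q}-\alpha I_{b,q}=\alpha I_{q,b}-rI_{q,b-1}$. Using $\overline\nu-\alpha=\eps/z$ and $\alpha\overline\nu-r=\eps\nu/z$, and then changing $z$ into $1/z$, we obtain
\begin{align*}
\mathcal E_b(I)=\eps\left\langle\frac{(1-z^{-2})\,\overline\nu^{\,b-2}\,(\mu+\nu^{q+1})}{\nu\,|\sigma|^2}\right\rangle
=\frac\eps{2\pi i}\oint_{|z|=1}\frac{(1-z^2)\,\nu(z)^{b-2}}{(\alpha z+\eps)\,\sigma(z)}\dd z.
\end{align*}
The only pole in the disc is $z=-\eps/\alpha$, where $\nu=\gamma$, $\sigma=\sigma_0$ and $1-z^2=\gamma/\alpha$. Hence $\mathcal E_b(I)=\eps\gamma^{b-1}/(\alpha^2\sigma_0)$, and the first term of \eqref{defD} contributes $\mu\eps^2\gamma^{b-1}/(\alpha\sigma_0)$ to $\mathcal E_b(D)$.

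For $b\ge2$, the second term contributes $\mu(\gamma-\alpha)\gamma^{b-1}/\sigma_0$. For $b=1$ it contributes
\begin{align*}
\frac{\mu\gamma+r\gamma^q}{\sigma_0}=\frac{\mu(\gamma-\alpha)}{\sigma_0}+\alpha.
\end{align*}
Since $\gamma-\alpha=-\eps^2/\alpha$, the total is $\alpha\mathbf 1_{b=1}$.
\end{proof}

\begin{remar}
The factor $|\sigma|^{-2}$ is a Bernstein--Szeg\H{o} weight \cite{Sz}. Its use is suggested by the factorization method for Toeplitz plus Hankel operators \cite{BE}, although no result of these references is needed here.
\end{remar}

\noindent
We turn to the wings. The functions $\cos\sqrt y$ and $S(y)=\sin\sqrt y/\sqrt y$ are entire, and the first one is invertible near $y=0$. We can therefore define a real number $\beta_\eps=\beta_\eps(h)$ by
\begin{align*}
\cos\sqrt{\eps^2\beta_\eps}=\frac{\mu^2+r}{2\alpha\mu}=1+\frac{(\mu-1)(\mu-r)}{2\alpha\mu}.
\end{align*}
The last fraction, divided by $\eps^2$, is analytic in $(\eps,h)$ up to $\eps=0$, where it equals $-h(2-h)/2$. Consequently,
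\begin{align*}
\beta_\eps(h)\longrightarrow\beta(h)=h(2-h)\qquad\text{in }C^1([1,3]).
\end{align*}
The numbers $u_j=jS(\eps^2j^2\beta_\eps)$ satisfy $u_0=0$ and $\alpha\mu(u_{j-1}+u_{j+1})=(\mu^2+r)u_j$. They are positive for $1\le j\le p+1$, because $S>0$ on $]-\infty,\pi^2[$. Hence
\begin{align}
\label{defR}
R_j=\mu^{p-j}\,\frac{u_j}{u_p},\qquad0\le j\le p+1,
\end{align}
solves \eqref{E3}, with $R_0=0$, $R_p=1$, and $R_j>0$ for $j\ge1$.

\subsection{The matching condition}

For every $h$, the numbers \eqref{defD} and \eqref{defR} solve \eqref{E1}--\eqref{E3}. Only the scalar equation \eqref{E4} remains. We write it as $f_\eps(h)=0$, where $f_\eps$ is the continuous function
\begin{align*}
f_\eps(h)=\frac1\eps\Big(R_{p+1}-D_{0,q}-\frac1\mu\sum_{a=0}^{q-1}D_{a,a+1}\Big).
\end{align*}

\begin{propo}[Limit of the matching condition]
\label{propmatch}
We have
\begin{align*}
f_\eps(h)\longrightarrow f(h,\ell)=\sqrt\beta\,\cot\big(\ell\sqrt\beta\big)-\frac h{\sqrt3},\qquad\beta=h(2-h),
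\end{align*}
where the first term is extended analytically to $\beta\le0$.
\end{propo}

\begin{proof}
The logarithmic derivative of $y\mapsto yS(y^2\beta)$ is $\sqrt\beta\cot(y\sqrt\beta)$. Hence
\begin{align}
\label{match1}
R_{p+1}=\frac{u_{p+1}}{\mu u_p}=1+\eps\Big(h+\sqrt\beta\cot\big(\ell\sqrt\beta\big)\Big)+o(\eps).
\end{align}
On the side of the core, \eqref{defD} gives
\begin{align}
\label{match2}
D_{0,q}+\frac1\mu\sum_{a=0}^{q-1}D_{a,a+1}=\frac{\gamma^q+\gamma/\mu}{\sigma_0}+\alpha\eps\Big(\mu I_{0,q}+\sum_{a=0}^{q-1}I_{a,a+1}\Big).
\end{align}
Since $\gamma=1-\eps+\mathcal O(\eps^2)$ and $\gamma^q\to\rho$, the first term on the right is
\begin{align*}
1+\frac{\gamma^q(1-\gamma)+\gamma/\mu-\mu}{\sigma_0}=1+\eps\,\frac{\rho-1+2h}{1+\rho}+o(\eps).
\end{align*}

For the second term, note that $\nu^q\to X=e^{\delta(z-1)}$ and $\sigma\to1+X$ uniformly on the closed disc, where $\operatorname{Re}X>0$. Write $1/(1+X)=c_0+c_1z+\cdots$, with $c_0=1/(1+\rho)$. The function $(z-z^{-1})/|1+X|^2$ is odd in $\theta$, so its mean vanishes. Therefore
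\begin{align*}
I_{0,q}\longrightarrow\left\langle\frac{(z-z^{-1})\overline X}{|1+X|^2}\right\rangle=\left\langle\frac{z-z^{-1}}{1+X}\right\rangle=-c_1.
\end{align*}
Next, $I_{a,a+1}=\big\langle2\eps\sin^2\theta\,|\nu|^{2a-2}/|\sigma|^2\big\rangle$ and $1-|\nu|^2=2\alpha\eps(1-\cos\theta)$. Summing the geometric series, we get
\begin{align*}
\sum_{a=0}^{q-1}I_{a,a+1}=\left\langle\frac{(1+\cos\theta)(1-|\nu|^{2q})}{\alpha|\nu|^2|\sigma|^2}\right\rangle
\longrightarrow\left\langle(1+\cos\theta)\Big(2\operatorname{Re}\frac1{1+X}-1\Big)\right\rangle=2c_0-1+c_1.
\end{align*}
As $2c_0-1=(1-\rho)/(1+\rho)$, the right-hand side of \eqref{match2} equals $1+2\eps h/(1+\rho)+o(\eps)$. We subtract it from \eqref{match1}, and use $2/(1+\rho)=1+1/\sqrt3$.
\end{proof}

\subsection{Ordering of the collision times}

We will apply Proposition \ref{propsuf} to the sequences given by two zeros of $f_\eps$. Their quotient is governed by the \emph{delays}
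\begin{align*}
T_{a,b}=\mu\,\partial_\mu\log D_{a,b},\qquad T_j=\mu\,\partial_\mu\log R_j.
\end{align*}
These are defined for every $h\in[1,3]$, whether or not $f_\eps(h)=0$. Observe that $\mu\partial_\mu=-\eps^{-1}\partial_h$, and that $T_p=0$.

We first introduce the functions that describe the delays of the core in the limit. We parametrize the upper half-circle by $z=x+is$, with $x\in[-1,1]$ and $s=\sqrt{1-x^2}$. With $X=e^{\delta(z-1)}$ as above, we set
\begin{align*}
Q(x)=|1+X|^2,\qquad g(x)=2\operatorname{Re}\frac1{1+X}-1=\frac{1-|X|^2}{Q(x)}\ge0.
\end{align*}
For $(A,B)$ in the triangle $\mathcal T=\{0\le A\le B\le\delta\}$, let
\begin{align*}
w_{A,B}(x)=\frac{e^{(A+B)x}}{Q(x)}\,\frac{\sin\big((B-A)s\big)}{B-A},
\end{align*}
where the last fraction is equal to $s$ when $A=B$. This weight is positive on $]-1,1[$ and smooth in $(A,B)$. Finally, we define
\begin{align*}
G(A,B)=\frac{\int_{-1}^1g\,w_{A,B}\dd x}{\int_{-1}^1w_{A,B}\dd x},\qquad E(B)=B\int_{-1}^1w_{0,B}\dd x.
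\end{align*}

\begin{lemma}
\label{lemG}
On the closed triangle $\mathcal T$ we have
\begin{align*}
0<G<c_0=\frac1{1+\rho},\qquad\partial_AG<0,\qquad\partial_BG<0.
\end{align*}
Moreover, $E'>0$ on $[0,\delta]$.
\end{lemma}

\noindent
This lemma is proved in Appendix \ref{app}.

\begin{propo}[Delays in the core]
\label{propdelaycore}
For $\eps$ small enough and every $h\in[1,3]$, the delay $T_{a,b}$ is strictly increasing in each of its two indices, and
\begin{align}
\label{delaybounds}
-1<T_{0,1},\qquad T_{0,q}<0,\qquad T_{q-1,q}<1+T_{0,1}.
\end{align}
\end{propo}

\begin{proof}
Write $\log\nu=\eps(\varphi_\eps+i\psi_\eps)$ on the half-circle, so that $\varphi_\eps\to x-1$ and $\psi_\eps\to s$ uniformly. With $A=\eps a$ and $B=\eps b$, formula \eqref{defI} becomes
\begin{align*}
I_{a,b}=\frac2\pi(B-A)\int_{-1}^1w^\eps_{A,B}\dd x,\qquad w^\eps_{A,B}=\frac{e^{(A+B-2\eps)\varphi_\eps}}{|\sigma|^2}\,\frac{\sin\big((B-A)\psi_\eps\big)}{B-A}.
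\end{align*}
The weight $w^\eps_{A,B}$ is defined for all $(A,B)\in\mathcal T$. It converges uniformly to $e^{-A-B}w_{A,B}$, together with its first derivatives in $A$ and $B$. Moreover,
\begin{align*}
\mu\,\partial_\mu\Big(\frac\mu{|\sigma|^2}\Big)=-\frac\mu{|\sigma|^2}\,g_\eps,\qquad\text{where}\quad g_\eps=2\mu\operatorname{Re}\frac1\sigma-1\longrightarrow g\quad\text{uniformly}.
\end{align*}
Let $G_\eps(A,B)$ be the mean of $g_\eps$ for the weight $w^\eps_{A,B}$. We obtain
\begin{align}
\label{Geps}
\mu\,\partial_\mu\log(\mu I_{a,b})=-G_\eps(\eps a,\eps b),\qquad G_\eps\longrightarrow G\quad\text{in }C^1(\mathcal T).
\end{align}
For $a\ge1$, this gives $T_{a,b}=-G_\eps(\eps a,\eps b)$. By Lemma \ref{lemG} and the compactness of $\mathcal T$, these delays are strictly increasing in $a$ and in $b$ when $\eps$ is small.

For $a=0$, we write $D_{0,b}=\sigma_0^{-1}\gamma^b\big(1+\eps E_\eps(\eps b)\big)$, where
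\begin{align*}
E_\eps(B)=\frac2\pi\,\mu\alpha\sigma_0\,\gamma^{-B/\eps}B\int_{-1}^1w^\eps_{0,B}\dd x\longrightarrow\frac2\pi(1+\rho)E(B)\quad\text{in }C^1([0,\delta]).
\end{align*}
Differentiating with respect to $\mu$ as in \eqref{Geps}, we find
\begin{align*}
T_{0,b}=-\frac\mu{\sigma_0}+\eps\,V_\eps(\eps b),\qquad V_\eps(B)=\frac{E_\eps(B)}{1+\eps E_\eps(B)}\Big(\frac\mu{\sigma_0}-G_\eps(0,B)\Big).
\end{align*}
The function $V_\eps$ converges in $C^1([0,\delta])$ to a positive multiple of $E(B)\big(c_0-G(0,B)\big)$. By Lemma \ref{lemG}, the derivative of this product is positive on $[0,\delta]$. So $T_{0,b}$ is strictly increasing in $b$ when $\eps$ is small.

Finally, uniformly in the indices, we have $T_{0,b}=-c_0+o(1)$, and
\begin{align*}
-\max_{\mathcal T}G+o(1)\le T_{a,b}\le o(1)\qquad\text{for }a\ge1.
\end{align*}
Since $\max_{\mathcal T}G<c_0<1$, this gives both $T_{0,b}<T_{1,b}$ and \eqref{delaybounds}.
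\end{proof}

\begin{propo}[Delays in the wings]
\label{propdelaywing}
There exists $\omega_0\in\,]0,1[$, independent of $\ell$, such that for $|h-2|\le\omega_0$ and $\eps$ small enough,
\begin{align*}
0<T_j-T_{j+1}<2,\qquad1\le j<p.
\end{align*}
\end{propo}

\begin{proof}
Let $K(y,\beta)=\partial_\beta\log S(y^2\beta)$. By \eqref{defR},
\begin{align*}
T_j-T_{j+1}=1+\frac1\eps\,\partial_h\log\frac{u_{j+1}}{u_j}=1+\beta_\eps'(h)\,\frac{K(\eps j+\eps,\beta_\eps)-K(\eps j,\beta_\eps)}\eps.
\end{align*}
By the mean value theorem, this equals $1+\beta'(h)\,\partial_yK\big(y,\beta(h)\big)+o(1)$ for some $y\in[0,1]$, uniformly in $j$. At $h=2$ we have $\beta=0$, $\beta'=-2$ and $K(y,0)=-y^2/6$. The main term is then $1+2y/3$, which lies in $[1,5/3]$. The conclusion follows by uniform continuity.
\end{proof}

\subsection{Explicit construction of the collapse}

\begin{theor}[Upper bound]
\label{thmupper}
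Let $\Lambda>\sqrt3+\log(2+\sqrt3)$. For every $r$ close enough to $1$, there exists an inelastic collapse of at most $\Lambda/\eps$ particles. In particular,
\begin{align*}
\limsup_{r\to1}\eps N_c(r)\le\sqrt3+\log(2+\sqrt3)<\pi.
\end{align*}
\end{theor}

\begin{proof}
We first produce two admissible sequences. Let $\ell_0=\sqrt3/2$. We insert $h=2+\omega$ and $\beta=-2\omega-\omega^2$ in the expansion
\begin{align*}
\sqrt\beta\cot\big(\ell\sqrt\beta\big)=\frac1\ell-\frac{\ell\beta}3-\frac{\ell^3\beta^2}{45}+\mathcal O(\beta^3).
\end{align*}
This gives
\begin{align*}
f(2+\omega,\ell_0)=\frac{2\sqrt3}{15}\,\omega^2+\mathcal O(\omega^3),\qquad f(2,\ell)=\frac1\ell-\frac1{\ell_0}.
\end{align*}
Fix $\omega\in\,]0,\omega_0]$ such that $f(2\pm\omega,\ell_0)>0$. Then fix $\ell\in\,]\ell_0,1[$ so close to $\ell_0$ that
\begin{align*}
f(2\pm\omega,\ell)>0>f(2,\ell)\qquad\text{and}\qquad2\ell+\delta<\Lambda.
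\end{align*}
Let $p$ and $q$ be given by \eqref{param}. For $\eps$ small, $N=2p+q+1$ is at most $\Lambda/\eps$. By Proposition \ref{propmatch} and the intermediate value theorem, $f_\eps$ has two zeros $h_1<h_2$ in $]2-\omega,2+\omega[$. Each of them provides a positive solution of \eqref{E1}--\eqref{E4} with $\mu<1$, and thus an admissible sequence for the word of Definition \ref{defword}. We call $\eta$ the sequence given by $h_1$, and $\widetilde\eta$ the one given by $h_2$.

It remains to check the assumptions of Proposition \ref{propsuf}. For a collision of the block $m$ with delay $T(h)$, the quotient of the two sequences is
\begin{align*}
\tau=\exp\Big(-\eps\int_{h_1}^{h_2}\big(m+T(h)\big)\dd h\Big).
\end{align*}
It tends to $0$ as $m\to\infty$. To obtain \eqref{order}, we fix $h\in[h_1,h_2]$ and $1\le k<n$, and we show that $m+T$ is strictly increasing along the subword formed by the letters $k$ and $k+1$. By the mirror symmetry, we may assume that $k\ge p+1$.
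\begin{itemize}
\item Let $k=p+b$ with $1\le b<q$. In a block $\mathfrak w$, the subword is $(0,b)$, $(0,b+1)$, $(1,b+1)$, $(1,b+2)$, and so on. In a block $\overline{\mathfrak w}$, it is the same with $q-b$ in place of $b$. Each step increases one index, so the delay increases by Proposition \ref{propdelaycore}. From one block to the next, $m+T$ increases because $T_{q-1,q}<1+T_{0,1}$.
\item Let $k=p+q$. The subword consists of $(0,q)$ and the wing collision $p$ in an even block, followed by $(0,1),(1,2),\dots,(q-1,q)$ in the next block, and then it repeats. Proposition \ref{propdelaycore} gives the required inequalities:
\begin{align*}
T_{0,q}<0=T_p<1+T_{0,1}<1+T_{1,2}<\dots<1+T_{q-1,q}<2+T_{0,q}.
\end{align*}
\item Let $k=n-j$ with $1\le j<p$. The subword consists of the wing collisions $j+1$ and $j$ of the even blocks. Proposition \ref{propdelaywing} gives $T_{j+1}<T_j<2+T_{j+1}$.
\end{itemize}
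Proposition \ref{propsuf} now provides a collapse of $N$ particles.
\end{proof}

\begin{remar}
Let $r_c(N)$ be the supremum of the restitution coefficients for which $N$ particles can collapse. Distant particles can always be added to a collapse, so Theorems \ref{thmlower} and \ref{thmupper} give
\begin{align*}
\frac{4-o(1)}N\le1-r_c(N)\le\frac{6.0980\ldots+o(1)}N.
\end{align*}
Since $1-r_N\sim2\pi/N$, we have $r_c(N)>r_N$ for all $N$ large enough.
\end{remar}

\section{Conclusion and perspective}

We proved that the Bernu--Mazighi order of collisions is not the most economical way for weakly inelastic particles to collapse. Gathering about $43\%$ of the particles in a core lowers the constant from $\pi$ to $\sqrt3+\log(2+\sqrt3)$, while no order of collisions can lower it below $2$.

The gap in \eqref{main} remains open, and we do not know whether $\eps N_c(r)$ has a limit. The proof of Theorem \ref{thmlower} uses only the velocities, so that a sharper bound might come from the constraint \eqref{order} on the collision times. Finally, we make no claim about the stability of the collapses constructed here. The number of particles needed for typical initial data to collapse is a different question, for which \cite{MY92} predicts the larger order $\eps^{-1}\log(1/\eps)$.

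\appendix
\section{Elementary inequalities for the limiting delays}
\label{app}

We prove Lemma \ref{lemG}. For $x\in[-1,1]$, let $Z=e^{\delta x}$ and $C(x)=\cos(\delta s)$, which is an even function of $x$. Then $|X|=\rho Z$ and $Q=1+2C\rho Z+\rho^2Z^2$. A direct computation gives
\begin{align}
\label{defP}
c_0-g=\frac\rho{1+\rho}\,\frac PQ,\qquad P(x)=-1+2CZ+b_0Z^2,
\end{align}
where $b_0=\rho(2+\rho)=11-6\sqrt3$. We will use the values
\begin{align*}
\cosh\delta=2,\qquad\cos\delta=0.2511\ldots>\tfrac14,\qquad\delta\sin\delta>1,\qquad0.6<b_0<0.61.
\end{align*}
For $x\ge0$ we have $C'(x)=\delta x\sin(\delta s)/s\ge\delta x\sin\delta\ge x$. In addition, the power series of $\cosh$ gives $\cosh(\delta x)-1\le x^2(\cosh\delta-1)$. Hence, on $[-1,1]$,
\begin{align}
\label{boundC}
C(x)\ge\frac14+\frac{x^2}2,\qquad\cosh(\delta x)\le1+x^2.
\end{align}
Since $Z+1/Z\le4$ and $2\rho+5\rho^2<0.9$, we also have, for $x\ge0$,
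\begin{align}
\label{boundQ}
ZQ(-x)-Q(x)=(Z-1)\Big[1-2C\rho-\rho^2\Big(Z+1+\frac1Z\Big)\Big]\ge0.
\end{align}

\paragraph{The bounds on $G$.} As $g>0$ on $[-1,1[$, we have $G>0$. By \eqref{defP}, $c_0-G$ has the sign of the integral of $e^{(A+B)x}P/Q^2$ against an even positive weight. We pair $x\in[0,1]$ with $-x$. For such $x$ we have $P(x)\ge-1+1/2+b_0>0$. So \eqref{boundQ} yields
\begin{align*}
e^{(A+B)x}\frac{P(x)}{Q(x)^2}+e^{-(A+B)x}\frac{P(-x)}{Q(-x)^2}\ge\frac{e^{-(A+B)x}}{Q(-x)^2}\Big(\frac{P(x)}{Z^2}+P(-x)\Big).
\end{align*}
The last parenthesis equals $\frac2Z\big(2C-(1-b_0)\cosh(\delta x)\big)$, which is positive by \eqref{boundC}. Therefore $G<c_0$.

\paragraph{The function $g-G$ changes sign only once.} On $[-1,-2/3]$ we have $Z<0.42$ and $C\le1$. On $[-2/3,-1/3]$ we have $Z<0.645$ and $C\le\cos(\delta\sqrt5/3)<0.56$. In both cases $P<0$. Thus $g>c_0>G$ on $[-1,-1/3]$.

With $u=\delta(1-x)$, we can write $g=\sinh u/(\cosh u+C)$, so that
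\begin{align*}
-\frac{(\cosh u+C)^2}\delta\,g'(x)=1+C\cosh u+x\,\frac{\sin(\delta s)}s\,\sinh u.
\end{align*}
The right-hand side is positive for $x\ge0$. For $-1/3\le x\le0$, it is at least
\begin{align*}
1-\Big(\frac\delta3-\frac14\Big)\cosh\frac{4\delta}3>1-0.19\cdot3>0.
\end{align*}
So $g$ is strictly decreasing on $[-1/3,1]$, with $g(1)=0$. For each $(A,B)\in\mathcal T$, there is therefore a point $x_0\in\,]-1/3,1[$ such that $g>G$ on $[-1,x_0[$ and $g<G$ on $]x_0,1]$.

\paragraph{The derivatives of $G$.} Let $\lambda=B-A\in[0,\delta]$. We have $\partial_B\log w_{A,B}=x+\chi(x)$ and $\partial_A\log w_{A,B}=x-\chi(x)$, where
\begin{align*}
\chi(x)=s\cot(\lambda s)-\frac1\lambda=-\sum_{j\ge1}\frac{2\lambda s^2}{j^2\pi^2-\lambda^2s^2},
\end{align*}
and $\chi=0$ when $\lambda=0$. Since $\lambda<\pi/2$ and $(1-s^2/4)^2\ge1-s^2/2\ge|x|$,
\begin{align*}
|\chi'(x)|=4\lambda|x|\sum_{j\ge1}\frac{j^2\pi^2}{(j^2\pi^2-\lambda^2s^2)^2}\le\frac{2\lambda}3\,\frac{|x|}{(1-s^2/4)^2}\le\frac{2\delta}3<1.
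\end{align*}
The two functions $k_\pm(x)=x\pm\chi(x)$ are thus strictly increasing. Differentiating the definition of $G$, and using $\int(g-G)\,w_{A,B}\dd x=0$, we get
\begin{align*}
\partial_BG\int_{-1}^1w_{A,B}\dd x=\int_{-1}^1(g-G)\big(k_+(x)-k_+(x_0)\big)\,w_{A,B}\dd x<0.
\end{align*}
The same computation with $k_-$ gives $\partial_AG<0$.

\paragraph{The derivative of $E$.} We have $E'(0)=\int w_{0,0}\dd x>0$. For $0<B\le\delta$,
\begin{align*}
E'(B)=B\int_{-1}^1\big(x+s\cot(Bs)\big)\,w_{0,B}\dd x,\qquad\text{where}\quad s\cot(Bs)\ge\cot B>0.
\end{align*}
If $B\le\delta/2<\pi/4$, then $\cot B>1$ and the integrand is positive. If $B\ge\delta/2$, then \eqref{boundQ} gives $w_{0,B}(x)\ge e^{(2B-\delta)x}w_{0,B}(-x)\ge w_{0,B}(-x)$ for $x\ge0$, so that $\int x\,w_{0,B}\dd x\ge0$. In both cases $E'(B)>0$. This proves Lemma \ref{lemG}. \qed

\end{document}
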